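\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Creg}{\mathbb{C}^n_{\mathrm{reg}}}

\begin{document}

\title[Dual Toda equations by reduction to rank one]
{Dual difference equations for the Toda chain with a Morse boundary term by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the difference equations of van Diejen and Emsiz for the hyperoctahedral Whittaker function. The Harish-Chandra series is read as a formal difference operator in the spectral variable, and the dual Hamiltonians arise from translations by conjugation with this operator. Their symmetry and the cancellation of their poles follow from two contiguity relations in one variable, and these properties determine all coefficients. Neither Heckman-Opdam theory nor integral representations are used.
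\end{abstract}

\maketitle

\section{Introduction}\label{intro:sec}
The open quantum Toda chain with a Morse potential at one end is governed by the operator
\begin{equation}\label{L}
L=\sum_{1\leq j\leq n}\frac{\partial^2}{\partial x_j^2}-2\sum_{1\leq j<n}e^{-x_j+x_{j+1}}-g\,e^{-x_n}-\frac14 e^{-2x_n},
\end{equation}
whose integrability goes back to \cite{Sk,I}. Van Diejen and Emsiz \cite[Thm.~3]{DE2} proved that a distinguished eigenfunction of $L$, the hyperoctahedral Whittaker function, obeys $n$ explicit difference equations in the spectral variable. This is an instance of bispectrality in the sense of \cite{DG}. The operators involved degenerate from those of \cite{D1}, and their counterparts for the chain without boundary terms appear in \cite{KL,Ba}.

We know of two proofs. The original one passes to a confluent limit, as in \cite{Sh}, in the difference equations for the Heckman-Opdam function of type $BC_n$ \cite[Thm.~2]{DE1}. Those equations rest on the Pieri formulas for multivariate Jacobi polynomials \cite{D2}, on growth estimates and on Carlson's theorem. Opdam's theorem on the poles of the Harish-Chandra series \cite{O} is needed as well. The second proof is due to Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2}, who work with real $g>-\frac12$. They construct the eigenfunction as a Gauss-Givental integral and convert it into a Mellin-Barnes integral of the kind found in \cite{ISh}. They then transport the dual equations of type $A$ through a kernel identity, and identify their function with that of \cite{DE2} by its asymptotics.

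The purpose of this note is to derive the equations, for every $g\in\mathbb{C}$, directly from the recurrence that defines the Harish-Chandra series. By triangularity, multiplication by $e^{x_1+\cdots+x_\ell}$ acts on this series as \emph{some} formal difference operator $P_\ell$ in the spectral variable. A comparison with the two chains of rank one shows that $P_\ell$ is invariant under signed permutations and that certain poles cancel in $P_\ell 1$. The invariance reduces all coefficients but the constant term to chains with fewer particles. The cancellation of poles gives $P_\ell 1=0$, which fixes the constant term. No earlier result on Toda chains or multivariate special functions is assumed.

Several of the ideas have a history. Reduction to rank one is the classical route to the functional equations of Whittaker functions \cite{J,H}. Series with a formal spectral parameter are used for Macdonald and $q$-Toda operators in \cite{LS,DK}. Describing an algebra of operators by conditions along root hyperplanes, one root at a time, is familiar from Hecke algebras \cite{GKV} and Coulomb branches \cite{BFN,Kl}. What we add is the way these ideas are combined in Sections \ref{sym:prf} and \ref{dress:prf}.

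The note is arranged as follows. Section \ref{HC:sec} recalls the definition of the Whittaker function. Section \ref{dual:sec} states the difference equations and derives them from an identity between formal operators. The reduction to rank one is carried out in Section \ref{sym:prf}, and the operator identity is proved in Section \ref{dress:prf}. Both sections are purely formal; convergence is settled last, in Section \ref{conv:prf}.

\begin{remark}
The normalization in Eq. \eqref{L} is that of \cite{DE2}. Any other nonzero coefficient of $e^{-2x_n}$ is reached by a common translation of $x_1,\ldots,x_n$. Throughout, $g\in\mathbb{C}$ is fixed but arbitrary, and we abbreviate $h:=g+\frac12$.
\end{remark}

\section{Harish-Chandra series: hyperoctahedral Whittaker function}\label{HC:sec}
Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{C}^n$ and $\langle\cdot,\cdot\rangle$ the standard bilinear form. We write
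\begin{gather*}
\alpha_i:=e_i-e_{i+1}\quad(i<n),\qquad \alpha_n:=e_n,\\
\omega_k:=e_1+\cdots+e_k,\qquad \omega_0:=0,\qquad \rho:=\omega_1+\cdots+\omega_n,
\end{gather*}
so that $\langle\alpha_i,\omega_k\rangle=\delta_{ik}$. The group $W$ of signed permutations is generated by the reflections $s_i$ in the hyperplanes $\alpha_i^\perp$. For $\mu,\lambda\in\mathbb{Z}^n$, the relation $\mu\leq\lambda$ means that $\langle\lambda-\mu,\omega_k\rangle\geq0$ for all $k$, i.e. that $\lambda-\mu$ is a nonnegative combination of the simple roots $\alpha_i$.

The potential in $L$ is $-\sum_{\alpha\in S}\kappa_\alpha e^{-\langle\alpha,x\rangle}$, where $S:=\{\alpha_1,\ldots,\alpha_n,2\alpha_n\}$, $\kappa_{\alpha_i}=2$ for $i<n$, $\kappa_{\alpha_n}=g$ and $\kappa_{2\alpha_n}=\frac14$. The \emph{Harish-Chandra series}
\begin{subequations}
\begin{equation}\label{phi}
\phi_\xi(x):=\sum_{\nu\geq0}a_\nu(\xi)\,e^{\langle\xi-\nu,x\rangle}
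\end{equation}
is the formal solution of $L\phi_\xi=\langle\xi,\xi\rangle\phi_\xi$ with $a_0=1$. Thus
\begin{equation}\label{rec}
\langle\nu-2\xi,\nu\rangle\,a_\nu(\xi)=\sum_{\alpha\in S}\kappa_\alpha\,a_{\nu-\alpha}(\xi)\qquad(\nu>0),
\end{equation}
\end{subequations}
where $a_\nu:=0$ unless $\nu\geq0$. Each $a_\nu$ is a rational function, with poles on at most finitely many of the hyperplanes $H_\lambda:=\{\xi\mid\langle\lambda-2\xi,\lambda\rangle=0\}$, $\lambda>0$. The open set
\begin{equation*}
\Creg:=\{\xi\in\mathbb{C}^n\mid 2\xi_j\notin\mathbb{Z},\ \xi_j\pm\xi_k\notin\mathbb{Z}\ (j<k)\}
\end{equation*}
is stable under $W$ and under translations by $\mathbb{Z}^n$.

\begin{proposition}[Convergence]\label{conv:prp}
All $a_\nu$ are holomorphic on $\Creg$, and the series \eqref{phi} converges absolutely and locally uniformly for $(\xi,x)\in\Creg\times\mathbb{C}^n$.
\end{proposition}

This is contained in \cite[Props.~1, 2]{DE2}; an independent proof is given in Section \ref{conv:prf}. Following \cite{DE2}, the \emph{hyperoctahedral Whittaker function} is defined on $\Creg\times\mathbb{C}^n$ by
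\begin{subequations}
\begin{equation}\label{Phi}
\Phi_\xi(x):=\sum_{w\in W}C(w\xi)\,\phi_{w\xi}(x),
\end{equation}
where
\begin{equation}\label{C}
C(\xi):=\prod_{1\leq j\leq n}\frac{\Gamma(2\xi_j)}{\Gamma(h+\xi_j)}\prod_{1\leq j<k\leq n}\Gamma(\xi_j+\xi_k)\Gamma(\xi_j-\xi_k).
\end{equation}
\end{subequations}

\section{Bispectral duality: difference equations}\label{dual:sec}

\subsection{The dual Hamiltonians}
Put $[n]:=\{1,\ldots,n\}$ and
\begin{equation*}
v(z):=\frac{h+z}{2z(2z+1)}.
\end{equation*}
Given $J\subset K\subset[n]$ and signs $\epsilon\in\{\pm1\}^J$, we write $z_j:=\epsilon_j\xi_j$ and $e_{\epsilon J}:=\sum_{j\in J}\epsilon_je_j$, and we set
\begin{subequations}
\begin{align}
V^K_{\epsilon J}&:=\prod_{j\in J}v(z_j)\prod_{\substack{j\in J\\ k\in K\setminus J}}\frac1{\xi_j^2-\xi_k^2}\prod_{\substack{j,j'\in J\\ j<j'}}\frac1{(z_j+z_{j'})(1+z_j+z_{j'})},\label{V}\\
U_{K,p}&:=(-1)^{p(p+1)/2}\sum_{\substack{I\subset K,\ |I|=p\\ \epsilon\in\{\pm1\}^I}}V^K_{\epsilon I}.\label{U}
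\end{align}
In particular $U_{K,0}=1$. With $V_{\epsilon J}:=V^{[n]}_{\epsilon J}$, $J^c:=[n]\setminus J$ and $(T^\mu f)(\xi):=f(\xi+\mu)$, the dual Hamiltonians are
\begin{equation}\label{D}
D_\ell:=\sum_{\substack{J\subset[n],\ |J|\leq\ell\\ \epsilon\in\{\pm1\}^J}}U_{J^c,\,\ell-|J|}\,V_{\epsilon J}\,T^{e_{\epsilon J}}\qquad(1\leq\ell\leq n).
\end{equation}
\end{subequations}

\begin{theorem}[Dual Difference Equations, {\cite[Thm.~3]{DE2}}]\label{main:thm}
For all $\xi\in\Creg$, $x\in\mathbb{C}^n$, $g\in\mathbb{C}$ and $1\leq\ell\leq n$,
\begin{equation}\label{main}
D_\ell\,\Phi_\xi(x)=e^{x_1+\cdots+x_\ell}\,\Phi_\xi(x),
\end{equation}
where $D_\ell$ acts on the variable $\xi$.
\end{theorem}

\subsection{Formal difference operators}
Let $\mathcal{R}$ be the set of formal sums $A=\sum_{\mu\in\mathbb{Z}^n}A_\mu T^\mu$, with coefficients $A_\mu$ meromorphic on $\mathbb{C}^n$, whose support $\{\mu\mid A_\mu\neq0\}$ is bounded above for $\leq$. Since intervals for this order are finite, the rule $T^\mu f(\xi)=f(\xi+\mu)T^\mu$ makes $\mathcal{R}$ a ring. We call $A_0$ the constant term of $A$. An element with $A_0\neq0$ and support in $\{\mu\leq0\}$ is invertible, by the geometric series.

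We say that $A$ is \emph{invariant} under $w\in W$ if $A_{w\mu}(w\xi)=A_\mu(\xi)$ for all $\mu$. When the support is finite, $A$ acts on meromorphic functions, and invariance says that it commutes with $f\mapsto f\circ w$. The operators $D_\ell$ are visibly $W$-invariant.

On the plane wave $e^{\langle\xi,x\rangle}$, the translation $T^\mu$ acts as multiplication by $e^{\langle\mu,x\rangle}$. We therefore encode $\phi_\xi$, $C(\xi)\phi_\xi$ and $L$ by the elements
\begin{equation*}
F:=\sum_{\nu\geq0}a_\nu T^{-\nu},\qquad \Psi:=CF,\qquad \Lambda:=q-\sum_{\alpha\in S}\kappa_\alpha T^{-\alpha}
\end{equation*}
of $\mathcal{R}$, where $q(\xi):=\langle\xi,\xi\rangle$. The recurrence \eqref{rec} then reads
\begin{equation}\label{intertwine}
F\Lambda=qF,\quad\text{or equivalently}\quad\Psi\Lambda=q\Psi .
\end{equation}
Our object of study is
\begin{equation}\label{P}
P_\ell:=\Psi\,T^{\omega_\ell}\,\Psi^{-1}\in\mathcal{R}\qquad(1\leq\ell\leq n),
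\end{equation}
whose support lies in $\{\mu\leq\omega_\ell\}$.

\begin{proposition}[Symmetry and Cancellation of Poles]\label{sym:prp}
The operator $P_\ell$ is $W$-invariant, and its support lies in the finite set $W\omega_0\cup\cdots\cup W\omega_\ell$. The function $P_\ell1$ has no pole along any affine hyperplane orthogonal to a simple root.
\end{proposition}

These properties, proved in Section \ref{sym:prf}, are used in Section \ref{dress:prf} to compute $P_\ell$.

\begin{theorem}[Operator Form of the Duality]\label{dress:thm}
One has $P_\ell=D_\ell$ for $1\leq\ell\leq n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main:thm}]
By Theorem \ref{dress:thm}, $D_\ell\Psi=\Psi T^{\omega_\ell}$. Apply both sides to $e^{\langle\xi,x\rangle}$. The functions $C$, $U_{K,p}$ and $V_{\epsilon J}$ are holomorphic on $\Creg$, so Proposition \ref{conv:prp} allows us to sum the series, and we obtain
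\begin{equation}\label{termwise}
D_\ell\bigl(C(\xi)\phi_\xi(x)\bigr)=e^{x_1+\cdots+x_\ell}\,C(\xi)\phi_\xi(x)\qquad\text{on }\Creg\times\mathbb{C}^n.
\end{equation}
As $D_\ell$ is $W$-invariant, every term of the sum \eqref{Phi} satisfies the same equation.
\end{proof}

\begin{remark}
Theorem \ref{dress:thm} also shows that $D_1,\ldots,D_n$ commute, since they are simultaneously conjugate to translations.
\end{remark}

\section{Proof of Proposition \ref{sym:prp}}\label{sym:prf}
Fix $i\in[n]$ and put $z:=\langle\xi,\alpha_i\rangle$. Let $\mathcal{O}$ be the ring of $s_i$-invariant meromorphic functions on $\mathbb{C}^n$ that have no pole along any of the hyperplanes $z=\text{const}$. Let $\mathcal{A}$ be the ring of $s_i$-invariant elements of $\mathcal{R}$ that have finite support and map $\mathcal{O}$ into itself. Note that $q\in\mathcal{O}\subset\mathcal{A}$. Our goal is to show that $P_\ell\in\mathcal{A}$.

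We give $A_\mu T^\mu$ the \emph{level} $\langle\mu,\rho-\omega_i\rangle$. Every element of $\mathcal{R}$ is a formal sum of homogeneous components whose levels are bounded above, and levels add under multiplication. The level zero components of $F$ and $\Lambda$ are
\begin{equation*}
F_i:=\sum_{m\geq0}a_{m\alpha_i}T^{-m\alpha_i},\qquad\Lambda_i:=q-\sum_{\alpha\in S\cap\mathbb{Z}\alpha_i}\kappa_\alpha T^{-\alpha},
\end{equation*}
and all their other components have negative level. Set
\begin{equation*}
\Psi_i:=c_iF_i,\qquad c_i:=\begin{cases}\Gamma(z)&\text{if }i<n,\\ \Gamma(2z)/\Gamma(h+z)&\text{if }i=n.\end{cases}
\end{equation*}
The level zero part of Eq. \eqref{intertwine} gives $\Psi_i\Lambda_i=q\Psi_i$. By Eq. \eqref{rec}, the coefficients of $\Psi_i$ depend on $z$ only.

\subsection{Rank one}

\begin{lemma}\label{rankone:lem}
If $\mu\in\mathbb{Z}^n$ and $\langle\mu,\alpha_i\rangle\geq0$, then $\Psi_iT^\mu\Psi_i^{-1}\in\mathcal{A}$.
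\end{lemma}

\begin{proof}
Such a $\mu$ is a nonnegative multiple of $e_i$ plus a lattice vector $\lambda\perp\alpha_i$. Since $T^\lambda$ commutes with $\Psi_i$ and lies in $\mathcal{A}$, it suffices to treat $\mu=e_i$. We claim that
\begin{equation}\label{contiguity}
\Psi_iT^{e_i}\Psi_i^{-1}=\begin{cases}z^{-1}\bigl(T^{e_i}-T^{e_{i+1}}\bigr)&\text{if }i<n,\\[2pt] v(z)\bigl(T^{e_n}-1\bigr)+v(-z)\bigl(T^{-e_n}-1\bigr)&\text{if }i=n.\end{cases}
\end{equation}
These are the classical recurrences for Bessel and Whittaker functions (cf. \cite[\S\S10.29, 13.15]{OLBC}). We check them on coefficients, with the convention $b_{-1}=b_{-2}=0$.

If $i<n$, then Eq. \eqref{rec} gives $\Psi_i=\sum_{m\geq0}b_m(z)T^{-m\alpha_i}$ with $b_m(z)=(-1)^m\Gamma(z-m)/m!$. The claim amounts to $b_m(z+1)-b_{m-1}(z-1)=z\,b_m(z)$. This holds because $b_m(z+1)=(z-m)b_m(z)$ and $b_{m-1}(z-1)=-m\,b_m(z)$.

If $i=n$, then $\Psi_n$ encodes the series solution of $\phi''-(ge^{-y}+\frac14e^{-2y})\phi=z^2\phi$ with leading term $c_ne^{zy}$. The substitution $\phi=\exp(-\frac12e^{-y})u$ turns this equation into $u''+e^{-y}(u'-hu)=z^2u$. Hence $\Psi_n=B\exp(-\frac12T^{-e_n})$ with $B=\sum_{m\geq0}b_m(z)T^{-me_n}$, where $b_0=c_n$ and $m(m-2z)b_m=(h-z+m-1)b_{m-1}$. In terms of the rising factorial,
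\begin{equation*}
b_m(z)=\frac{(-1)^m\,\Gamma(2z-m)\,(h-z)_m}{m!\,\Gamma(h+z)}.
\end{equation*}
With $r:=h-z+m-1$, the quotients of $b_m(z+1)$, $b_{m-1}(z)$ and $b_{m-2}(z-1)$ by $b_m(z)$ are, respectively,
\begin{equation*}
\frac{(2z-m)(2z-m+1)(h-z-1)}{(h+z)\,r},\qquad-\frac{m(2z-m)}{r},\qquad\frac{m(m-1)(h+z-1)}{(h-z)\,r}.
\end{equation*}
It follows that
\begin{align*}
v(z)\bigl(b_m(z+1)-b_{m-1}(z)\bigr)&=\frac{2z-m}{2z}\,b_m(z),\\
v(-z)\bigl(b_{m-2}(z-1)-b_{m-1}(z)\bigr)&=\frac{m}{2z}\,b_m(z).
\end{align*}
The sum of these two relations says that $BT^{e_n}B^{-1}$ is the second operator in Eq. \eqref{contiguity}. As $\exp(-\frac12T^{-e_n})$ commutes with $T^{e_n}$, the claim follows.

Both operators in Eq. \eqref{contiguity} are $s_i$-invariant. Apply either one to $f\in\mathcal{O}$. Among the hyperplanes $z=\text{const}$, the result can have poles only along $z=0$ and, if $i=n$, along $z=\mp\frac12$, and these are at most simple. An $s_i$-invariant function has no simple pole along $z=0$. On $z=\mp\frac12$ we have $\xi\pm e_n=s_n\xi$, so the factor $f(\xi\pm e_n)-f(\xi)$ vanishes there. Thus both operators preserve $\mathcal{O}$.
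\end{proof}

\subsection{Inverting a commutator}

\begin{lemma}\label{invert:lem}
Let $A\in\mathcal{R}$ be homogeneous of nonzero level. If $Aq-qA\in\mathcal{A}$, then $A\in\mathcal{A}$.
\end{lemma}

\begin{proof}
The map $\delta\colon X\mapsto Xq-qX$ preserves $\mathcal{A}$, and it multiplies the coefficient of $T^\mu$ by $\delta_\mu:=\langle2\xi+\mu,\mu\rangle$. The support $M$ of $A$ contains no multiple of $\alpha_i$, and in particular $0\notin M$. So $M$ is also the support of $\delta(A)$, and is therefore finite and $s_i$-stable. Since $\delta_{s_i\mu}(s_i\xi)=\delta_\mu(\xi)$, the elementary symmetric polynomials $\sigma_0,\ldots,\sigma_N$ in the $\delta_\mu$, $\mu\in M$, lie in $\mathcal{O}$; here $N=|M|$. Their top member $\sigma_N=\prod_{\mu\in M}\delta_\mu$ vanishes identically on no hyperplane $z=\text{const}$, so it is a unit of $\mathcal{O}$. Expanding the Cayley-Hamilton identity $\prod_{\mu\in M}(\delta_\mu-\delta)(A)=0$, we find
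\begin{equation*}
A=\sigma_N^{-1}\sum_{1\leq j\leq N}(-1)^{j-1}\sigma_{N-j}\,\delta^j(A)\in\mathcal{A}.\qedhere
\end{equation*}
\end{proof}

\subsection{Conclusion}
Every $\alpha\in S\setminus\mathbb{Z}\alpha_i$ satisfies $\langle-\alpha,\alpha_i\rangle\geq0$. By Lemma \ref{rankone:lem},
\begin{equation*}
\Psi_i\Lambda\Psi_i^{-1}=q-Y,\qquad Y:=\sum_{\alpha\in S\setminus\mathbb{Z}\alpha_i}\kappa_\alpha\Psi_iT^{-\alpha}\Psi_i^{-1},
\end{equation*}
where the components of $Y$ have negative level and lie in $\mathcal{A}$. For $G:=\Psi\Psi_i^{-1}$, Eq. \eqref{intertwine} becomes
\begin{equation}\label{G}
Gq-qG=GY.
\end{equation}
The components of $G$ have level $\leq0$, and the one of level zero is the function $C/c_i$. This function is a unit of $\mathcal{O}$: the reflection $s_i$ permutes the gamma factors that remain in Eq. \eqref{C} after division by $c_i$, and none of them has zeros or poles along a hyperplane $z=\text{const}$. By descending induction on the level, Eq. \eqref{G} and Lemma \ref{invert:lem} show that all components of $G$ lie in $\mathcal{A}$. The geometric series gives the same for $G^{-1}$. Since $\langle\omega_\ell,\alpha_i\rangle\geq0$, Lemma \ref{rankone:lem} now shows that all components of
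\begin{equation*}
P_\ell=G\,\bigl(\Psi_iT^{\omega_\ell}\Psi_i^{-1}\bigr)\,G^{-1}
\end{equation*}
lie in $\mathcal{A}$.

In particular $P_\ell$ is $s_i$-invariant. As $i$ was arbitrary, $P_\ell$ is $W$-invariant. Each orbit in its support contains a vector with $\mu_1\geq\cdots\geq\mu_n\geq0$, and then $\mu\leq\omega_\ell$ forces $\mu=\omega_k$ with $0\leq k\leq\ell$. So the support is as stated. Being finite, it meets only finitely many levels, whence $P_\ell\in\mathcal{A}$ and $P_\ell1\in\mathcal{O}$ for every $i$. \qed

\section{Proof of Theorem \ref{dress:thm}}\label{dress:prf}
We use induction on $n$. Write $E_\ell:=FT^{\omega_\ell}F^{-1}=C^{-1}P_\ell\,C$. The coefficients of $P_\ell$ and $E_\ell$ are related by
\begin{equation}\label{PE}
P_{\ell,\mu}(\xi)=\frac{C(\xi)}{C(\xi+\mu)}\,E_{\ell,\mu}(\xi),
\end{equation}
so the two operators have the same constant term.

\subsection{Nonconstant terms}
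Let $1\leq k\leq\ell$. From Eq. \eqref{C} and $\Gamma(z+1)=z\Gamma(z)$ one reads off that
\begin{equation*}
C(\xi)/C(\xi+\omega_k)=V_{\epsilon J}(\xi)\quad\text{for } J=[k],\ \epsilon=(1,\ldots,1).
\end{equation*}
We claim that $E_{\ell,\omega_k}=U_{J^c,\ell-k}$. For $k=\ell$ both sides equal $1$, which covers the case $n=1$.

Let $k<\ell$, and expand $F^{-1}=\sum_{j\geq0}(1-F)^j$. The coefficient $E_{\ell,\omega_k}$ is a sum of products of translates of coefficients $a_\nu$, whose indices $\nu\geq0$ add up to $\omega_\ell-\omega_k$. This vector is a combination of $\alpha_{k+1},\ldots,\alpha_n$, and hence so is each index. We may therefore replace $F$ by its part $F'$ supported on such combinations. By Eq. \eqref{rec}, $F'$ is the operator $F$ of the chain with $n-k$ particles, in the variables $\xi_{k+1},\ldots,\xi_n$. It commutes with $T^{\omega_k}$, so $E_{\ell,\omega_k}$ is the constant term of $F'\,T^{e_{k+1}+\cdots+e_\ell}(F')^{-1}$. By the induction hypothesis this is $U_{J^c,\ell-k}$, as claimed.

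Thus $P_\ell$ and $D_\ell$ have the same coefficients at $\omega_1,\ldots,\omega_\ell$. Both operators are $W$-invariant and supported in $W\omega_0\cup\cdots\cup W\omega_\ell$. Consequently
\begin{equation}\label{R}
P_\ell-D_\ell=R,\qquad R:=E_{\ell,0}-U_{[n],\ell},
\end{equation}
where $R$ is a $W$-invariant rational function. It remains to show that $R=0$.

\subsection{Action on constants}

\begin{lemma}\label{one:lem}
One has $D_\ell1=0$.
\end{lemma}

\begin{proof}
Insert Eq. \eqref{U} into Eq. \eqref{D}. The terms of $D_\ell1$ are then indexed by a set $M\subset[n]$ with $|M|=\ell$, signs $\epsilon\in\{\pm1\}^M$, and a splitting $M=I\sqcup J$. With $y_j:=z_j+\frac12$, Eq. \eqref{V} gives
\begin{equation*}
V^{J^c}_{\epsilon I}\,V_{\epsilon J}=V_{\epsilon M}\prod_{i\in I,\,j\in J}\frac{(z_j+z_i)(1+z_j+z_i)}{z_j^2-z_i^2}=V_{\epsilon M}\prod_{i\in I,\,j\in J}\frac{y_j+y_i}{y_j-y_i}.
\end{equation*}
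So it suffices to prove the vanishing of
\begin{equation*}
\Sigma:=\sum_{I\sqcup J=M}(-1)^{|I|(|I|+1)/2}\prod_{i\in I,\,j\in J}\frac{y_j+y_i}{y_j-y_i}.
\end{equation*}
We argue as in \cite[Ch.~III.1]{M}. The product of $\Sigma$ and the Vandermonde determinant in the $y_j$ is an antisymmetric polynomial of at most the degree of that determinant. Hence $\Sigma$ is constant. To evaluate it, fix $m\in M$ and set $y_m=0$. Consider a splitting with $m\in J$ and $|I|=p$; the factors involving $y_m$ multiply to $(-1)^p$. If $m$ is moved to $I$, they multiply to $1$, while the sign in front is multiplied by $(-1)^{p+1}$. The terms of $\Sigma$ therefore cancel in pairs.
\end{proof}

\subsection{Constant term}
By Eq. \eqref{R} and Lemma \ref{one:lem}, $R=P_\ell1$. So by Proposition \ref{sym:prp}, $R$ has no pole along a hyperplane orthogonal to a simple root.

Let $\mathcal{N}$ be the linear span of all nonempty products of functions $(\langle\nu,\xi\rangle+c)^{-1}$ with $\nu>0$ and $c\in\mathbb{C}$. This space is stable under products and translations. It contains $a_\nu$ for $\nu>0$, by Eq. \eqref{rec}, and hence it contains $E_{\ell,0}$. It also contains $U_{[n],\ell}$, by Eqs. \eqref{V}, \eqref{U} and the partial fraction expansion of $v$. Therefore $R\in\mathcal{N}$.

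Suppose that $R$ has a pole. It lies along a hyperplane with a normal vector $\nu\in\mathbb{Z}^n$. By invariance, each $w\nu$ with $w\in W$ is normal to a polar hyperplane of $R$ too, and so is a real multiple of a vector $>0$. In particular, the first coordinate of $w\nu$ and the sum of its coordinates cannot have opposite signs. Now we use a standard argument (cf. \cite[\S10, Exercises]{Hu}). Choose $w$ such that the first coordinate of $w\nu$ is the smallest nonzero $|\nu_j|$, and all other coordinates are $\leq0$. The sum of the coordinates is nonnegative only if $w\nu$ is a multiple of $e_1$ or of some $e_1-e_k$. Both vectors are $W$-conjugate to simple roots. So $R$ has a pole along a hyperplane orthogonal to a simple root, which is a contradiction.

Hence $R$ is a polynomial. Like every element of $\mathcal{N}$, it tends to zero along generic rays, so $R=0$. \qed

\section{Proof of Proposition \ref{conv:prp}}\label{conv:prf}

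\subsection{Regularity of the coefficients}
By Theorem \ref{dress:thm} and Eq. \eqref{PE}, the nonzero coefficients of $E_\ell$ have the form $U_{J^c,\ell-|J|}V_{\epsilon J}\,C(\xi+e_{\epsilon J})/C(\xi)$. They are holomorphic on $\Creg$. Indeed, the only denominators that can vanish there are the factors $h+\xi_j$ with $j\in J$ and $\epsilon_j=1$, and these cancel against the numerator of $V_{\epsilon J}$. Comparing the coefficients of $T^{\omega_\ell-\nu}$ in $FT^{\omega_\ell}=E_\ell F$ gives
\begin{equation*}
a_\nu(\xi)-a_\nu(\xi+\omega_\ell)=\sum_{\mu<\omega_\ell}E_{\ell,\mu}(\xi)\,a_{\nu-\omega_\ell+\mu}(\xi+\mu).
\end{equation*}
By induction on $\langle\nu,\rho\rangle$, we may assume that the right-hand side is holomorphic on $\Creg$. The set of singular points of $a_\nu$ in $\Creg$ is then stable under translation by every $\omega_\ell$, and hence by $\rho$. But it lies in finitely many hyperplanes $H_\lambda$, and each of these meets a line $\xi+\mathbb{C}\rho$ in a single point because $\langle\lambda,\rho\rangle>0$. So this set is empty.

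\subsection{Growth estimate}
The estimate is of the usual kind (cf. \cite[\S4]{H}). As $\nu\to\infty$, we have $|\langle\nu-2\xi,\nu\rangle|\to\infty$ uniformly for bounded $\xi$. In particular, the hyperplanes $H_\nu$ form a locally finite family. Let $K\subset\mathbb{C}^n$ be a compact set that meets none of them, and let $r\geq1$. For all but finitely many $\nu>0$, one has $|\langle\nu-2\xi,\nu\rangle|\geq r^2\sum_{\alpha\in S}|\kappa_\alpha|$ on $K$. Since $\langle\alpha,\rho\rangle\leq2$ for $\alpha\in S$, Eq. \eqref{rec} gives for these $\nu$
\begin{equation*}
r^{\langle\nu,\rho\rangle}|a_\nu(\xi)|\leq\max_{\alpha\in S}\,r^{\langle\nu-\alpha,\rho\rangle}|a_{\nu-\alpha}(\xi)|\qquad(\xi\in K).
\end{equation*}
By induction there is a constant $A_{K,r}$ such that
\begin{equation}\label{bound}
|a_\nu(\xi)|\leq A_{K,r}\,r^{-\langle\nu,\rho\rangle}\qquad(\xi\in K,\ \nu\geq0).
\end{equation}

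Now let $\xi^0\in\Creg$. Choose $\varepsilon>0$ such that the disc $\{\xi^0+t\rho\mid|t|\leq\varepsilon\}$ lies in $\Creg$ and its boundary meets no $H_\nu$. Both properties persist when $\xi^0$ is replaced by any point of a small closed ball around it. Take for $K$ the union of the resulting boundary circles. The maximum principle in $t$ extends the bound \eqref{bound} to the ball. Writing $\nu=\sum_im_i\alpha_i$, we see that on this ball the series $\sum_\nu|a_\nu(\xi)e^{-\langle\nu,x\rangle}|$ is dominated by
\begin{equation*}
A_{K,r}\prod_{1\leq i\leq n}\,\sum_{m_i\geq0}\bigl(r^{-1}|e^{-\langle\alpha_i,x\rangle}|\bigr)^{m_i}.
\end{equation*}
For $x$ in any given bounded set, this converges uniformly once $r$ is large enough. \qed

\end{document}
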